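\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conditions}{Conditions}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PF}{PF}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\fkc}{\mathfrak{c}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Short proofs for far-flung Gorenstein rings]{Short proofs of the basic theorems on far-flung Gorenstein rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Herzog, Kumashiro and Stamate proved that the multiplicity of a far-flung Gorenstein numerical semigroup ring is at most the Rohrbach number of its type. We derive this bound in a few lines from the definition, without canonical duality. We also give short proofs of their theorems on the endomorphism algebra of the maximal ideal, on reflexive modules, and on semigroup rings of type three.
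\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Noetherian ring. The \emph{trace ideal} $\tr_R(M)$ of an $R$-module $M$ is the sum of the images of all homomorphisms $M\to R$. For a Cohen--Macaulay local ring with canonical module $\omega_R$, the size of $\tr_R(\omega_R)$ measures how close $R$ is to being Gorenstein (\cite{HHS}). In dimension one, Herzog, Kumashiro and Stamate \cite{HKS} call $R$ \emph{far-flung Gorenstein} if $\tr_R(\omega_R)$ equals the conductor $R:V$, where $V$ is the integral closure of $R$.

The principal results of \cite{HKS}, namely those announced in its introduction, are collected in the theorem below. The \emph{Rohrbach number} $\overline{n}(r)$ is the largest $n$ such that $\{0,\dots,n-1\}\subseteq A+A$ for some set $A$ of $r$ non-negative integers (\cite{Ro}).

\begin{theorem}[{\cite[2.5, 2.7, 3.3, 4.1, 5.3]{HKS}}]\label{main}
Let $(R,\fkm)$ be a one-dimensional Cohen--Macaulay local ring with a canonical module, of multiplicity $e$ and type $r$. Assume that $V$ is local and finite over $R$, and choose $C\cong\omega_R$ with $R\subseteq C\subseteq V$. Then
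\[
R\text{ is far-flung Gorenstein}\iff \tr_R(\omega_R)\cong V\iff C^2=V.
\]
In this case the following hold.
\begin{enumerate}[\rm (i)]
\item $e\le\binom{r+1}{2}$, and $r+1\le e$ unless $R=V$.
\item $\Hom_R(\fkm,\fkm)$ is a far-flung Gorenstein ring.
\item $\Hom_R(\omega_R,M)\cong V^s$ for each reflexive $R$-module $M$ of rank $s$.
\item If $R$ is a numerical semigroup ring, then $e\le\overline{n}(r)$.
\end{enumerate}
\end{theorem}

The exception in (i) is tacit in \cite{HKS}; it is needed because $r=e=1$ when $R=V$.

Several later papers build on these results. Sugawara \cite{Su} showed that (iv) is sharp for every $r$, and refined it in terms of the reduced type (see also \cite{MM}). Grigorescu \cite{Gr} extended the classification in type three, \cite[Theorem 6.4]{HKS}, to type four. Esentepe \cite{Es} characterized far-flung Gorenstein rings through the blow-up of the canonical ideal, and adapted the proof of (ii) to a larger class of rings. These works rely on the statements or arguments of \cite{HKS}, and we know of no simpler published proofs.

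We prove Theorem \ref{main} and the classification in type three from standard facts on canonical modules and numerical semigroups. No result of \cite{HKS} is assumed. The simplifications are the following.
\begin{itemize}
\item In \cite{HKS}, the bound (iv) passes through canonical duality, the equality $C^2=V$, and a computation of lengths. Here it comes from observing that one monomial is not in the conductor. The only input is the usual description of the canonical module of a semigroup ring, which \cite{HKS} also uses.
\item For (ii), the original proof computes the conductor, the dual of the canonical module, and the canonical trace of $\fkm:\fkm$. We compute none of these. It suffices to square a canonical ideal, and this works for every reflexive ring between $R$ and $V$.
\item For (iii), the original proof uses a syzygy sequence, its canonical dual, and five quoted results on trace ideals and reflexive modules. We replace them by Hom--tensor adjunction.
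\item In type three, four separate analyses of inequalities are replaced by a count of the Ap\'ery set, which also yields a uniform proof of the converse.
\end{itemize}
The proofs in \cite{HKS} of the two equivalences and of (i) are already short. Ours are rearrangements of them, and we claim no new idea there.

Section \ref{sec2} contains the equivalences and (i). Parts (ii), (iii) and (iv) are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}; the proof of (iv) can be read on its own. Section \ref{sec6} treats type three.

Modules are finitely generated. We write $\ell(M)$ for the length, $\mu(M)$ for the minimal number of generators, and $M^*=\Hom_R(M,R)$. For a domain $R$ with fraction field $Q$, a \emph{fractional ideal} is a nonzero finitely generated $R$-submodule of $Q$. Every homomorphism between fractional ideals is multiplication by an element of $Q$. Thus $\Hom_R(J,I)$ is identified with $I:J=\{x\in Q\mid xJ\subseteq I\}$, and $\tr_R(I)=I(R:I)$. The set $\NN$ contains $0$.

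\section{The dual of the canonical module and the multiplicity}\label{sec2}

The following hypotheses are in force from now on.

\begin{conditions}
$(R,\fkm)$ is a one-dimensional Cohen--Macaulay local ring with a canonical module, of multiplicity $e$ and type $r$. Its integral closure $(V,\fkn)$ is local and finite over $R$.
\end{conditions}

Thus $V$ is a discrete valuation ring and $R$ is a domain. The module $\omega_R$ is isomorphic to a fractional ideal. Dividing this ideal by one of its elements of least valuation, we obtain $C\cong\omega_R$ with $R\subseteq C\subseteq V$. We fix any such $C$.

\begin{fact}[{\cite[3.3.7, 3.3.10, 3.3.11]{BH}}]\label{can}
We have $\mu(C)=r$, and $C:(C:I)=I$ for every fractional ideal $I$. If $B$ is a ring between $R$ and $V$, then $C:B$ is a canonical module of $B$.
\end{fact}

Taking $I=R$ gives $C:C=R$. Hence, for every fractional ideal $I$,
\begin{equation}\label{dual}
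R:I=C:IC\qquad\text{and}\qquad C:(R:I)=IC.
\end{equation}
Since $V$ is a principal ideal domain, a fractional ideal is isomorphic to $V$ exactly when it is a $V$-submodule of $Q$.

The next theorem is \cite[Theorem 2.5]{HKS} with condition (iii) added. The link between a trace ideal lying in the conductor and the dual module being a $V$-module is well known; see \cite[Section 3]{Fa}, \cite[Section 2]{DMS} and \cite[Appendix A]{HHS2}.

\begin{theorem}\label{char}
The following conditions are equivalent.
\begin{enumerate}[\rm (i)]
\item $R$ is far-flung Gorenstein.
\item $\tr_R(\omega_R)\cong V$.
\item $\omega_R^*\cong V$.
\item $C^2=V$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\fkc=R:V$ and $D=R:C$, so that
\[
\fkc\subseteq D\subseteq CD=\tr_R(\omega_R)\subseteq R.
\]
The conductor $\fkc$ is the largest $V$-module contained in $R$. Hence (i) and (ii) both say $CD=\fkc$, and (iii) says $D=\fkc$. These equalities are equivalent by the displayed inclusions and $C\fkc=\fkc$.

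By \eqref{dual}, $D=C:C^2$ and $C^2=C:D$. So $D$ is a $V$-module if and only if $C^2$ is. As $1\in C^2\subseteq V$, the latter means $C^2=V$.
\end{proof}

Choose $a\in\fkm$ with $\fkm V=aV$. Then $\ell(V/\fkm^nV)=n\,\ell(V/aV)$ for all $n$. The $R$-modules $R$ and $V$ have the same multiplicity because $V/R$ has finite length. Therefore
\begin{equation}\label{mult}
e=\mu(V)=\ell(V/aV)=\ell(R/aR),
\end{equation}
where the last equality follows by computing $\ell(V/aR)$ in two ways, using $aV/aR\cong V/R$.

\begin{corollary}
If $R$ is far-flung Gorenstein, then $e\le\binom{r+1}{2}$. If $R\ne V$, then $r+1\le e$.
\end{corollary}

\begin{proof}
In the first case $e=\mu(V)=\mu(C^2)\le\binom{r+1}{2}$. In the second case $\fkm\neq aR$. So the socle of $R/aR$, of length $r$, lies in $\fkm/aR$, of length $e-1$.
\end{proof}

\section{The endomorphism algebra of the maximal ideal}\label{sec3}

A ring between $R$ and $V$ is finite over $R$ and has integral closure $V$. It is therefore local, and it satisfies our Conditions.

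\begin{theorem}\label{end}
Let $R$ be far-flung Gorenstein, and let $B$ be a ring between $R$ and $V$ of the form $B=R:I$ for a fractional ideal $I$. Then $B$ is far-flung Gorenstein. In particular, so is $\fkm:\fkm\cong\Hom_R(\fkm,\fkm)$.
\end{theorem}

\begin{proof}
By \eqref{dual}, the canonical module $C:B$ of $B$ equals $IC$. Choose $b\in I$ with $IV=bV$. The canonical $B$-module $C'=b^{-1}IC$ contains $1$ and lies in $V$, and
\[
(C')^2=b^{-2}I^2C^2=b^{-2}I^2V=V.
\]
So $B$ is far-flung Gorenstein by Theorem \ref{char}.

If $\fkm$ is principal, then $\fkm:\fkm=R$. Otherwise no $x\in Q$ satisfies $x\fkm=R$, so $\fkm:\fkm=R:\fkm$ and we take $I=\fkm$.
\end{proof}

For $I=\fkm$, the formula $C:B=\fkm C$ is also the first step of the trace computation in \cite[Theorem 3.3]{HKS}. The hypothesis on $B$ says that it is reflexive as an $R$-module. It cannot be dropped; see Example \ref{ex}.

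\section{Homomorphisms into reflexive modules}\label{sec4}

\begin{theorem}
Let $R$ be far-flung Gorenstein. Then $\Hom_R(\omega_R,M)\cong V^s$ for every reflexive $R$-module $M$ of rank $s$.
\end{theorem}

\begin{proof}
Since $M\cong\Hom_R(M^*,R)$, adjunction and Theorem \ref{char}(iii) give
\[
\Hom_R(\omega_R,M)\cong\Hom_R(M^*,\omega_R^*)\cong\Hom_R(M^*,V).
\]
The last module is a finitely generated torsion-free module of rank $s$ over the discrete valuation ring $V$. Hence it is isomorphic to $V^s$.
\end{proof}

The converse also holds: take $M=R$ and use Theorem \ref{char}.

\section{The Rohrbach bound for the multiplicity}\label{sec5}

Let $H\subseteq\NN$ be a numerical semigroup, let $k$ be a field, and let $R=k[[H]]\subseteq V=k[[t]]$. Then $e$ is the least positive element of $H$. Put
\begin{align*}
F&=\max(\ZZ\setminus H),\\
\PF(H)&=\{\alpha\in\ZZ\setminus H\mid \alpha+h\in H\text{ for all }0\ne h\in H\},\\
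K&=\{x\in\ZZ\mid F-x\notin H\},\\
A&=\{F-\alpha\mid\alpha\in\PF(H)\}.
\end{align*}
Clearly $0\in A\subseteq K\subseteq\NN$.

\begin{fact}[{\cite{Ja}, \cite[Example (2.1.9)]{GW}}]
The module $C=\sum_{x\in K}Rt^x$ is a canonical module of $R$. It is minimally generated by the $t^x$ with $x\in A$, so $|A|=r$.
\end{fact}

\begin{theorem}\label{rohr}
If $R=k[[H]]$ is far-flung Gorenstein, then $\{0,\dots,e-1\}\subseteq A+A$. In particular, $e\le\overline{n}(r)$.
\end{theorem}

\begin{proof}
Let $0\le n<e$. Since $t^{F-n}t^n=t^F\notin R$, we have
\[
t^{F-n}\notin R:V=\tr_R(\omega_R)=C(R:C)\supseteq R:C.
\]
So $F-n+x\notin H$ for some $x\in K$; in other words, $n-x\in K$. The non-negative integers $x$ and $n-x$ are smaller than $e$. Every $y\in K$ with $y<e$ lies in $A$, since $F-y+h>F$ for all $0\ne h\in H$. Hence $n=x+(n-x)\in A+A$.
\end{proof}

The proof of Theorem \ref{main} is now complete.

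\begin{remark}
The argument uses only the elements of $A$ smaller than $e$, whose number is the reduced type of $H$. So it also proves Sugawara's refinement \cite[Corollary 1]{Su}, in which the reduced type takes the place of $r$ in the upper bound.
\end{remark}

The converse half of \cite[Theorem 5.1]{HKS} is not restricted to semigroup rings. Nakayama's lemma is enough to prove it.

\begin{proposition}\label{conv}
Let $R$ be a ring as in Section \ref{sec2} with $R/\fkm=V/\fkn$. Suppose that each of $0,\dots,e-1$ is a sum of two valuations of elements of $C$. Then $R$ is far-flung Gorenstein. In particular, $k[[H]]$ is far-flung Gorenstein whenever $\{0,\dots,e-1\}\subseteq A+A$.
\end{proposition}

\begin{proof}
As the residue fields agree, \eqref{mult} gives $\fkm V=\fkn^e$, and any elements of valuations $0,\dots,e-1$ span $V/\fkn^e$ over $R$. By hypothesis $C^2$ contains such elements. Thus $V=C^2+\fkm V$, so $C^2=V$, and Theorem \ref{char} applies.
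\end{proof}

\begin{example}\label{ex}
The ring $k[[t^3,t^4,t^5]]$ has $e=3$ and $A=\{0,1\}$, so it is far-flung Gorenstein. Its overring $k[[t^2,t^3]]$ is Gorenstein and not normal, hence not far-flung Gorenstein. So Theorem \ref{end} does not extend to all intermediate rings.
\end{example}

\section{Numerical semigroup rings of type three}\label{sec6}

We keep the notation of Section \ref{sec5} and assume $e>1$. Let $W$ consist of the least elements of $H$ in the $e-1$ nonzero classes modulo $e$, so that $W\cup\{0\}$ is the Ap\'ery set of $H$. If an element of $W$ is a sum of two nonzero elements of $H$, then both summands lie in $W$, since otherwise $e$ could be subtracted from one of them. Hence the minimal generators of $H$ are $e$ and the elements of $W\setminus(W+W)$. In particular, $H$ has minimal multiplicity, that is, $e$ minimal generators, exactly when $W\cap(W+W)=\emptyset$.

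By \cite[Proposition 2.20]{RS}, $\PF(H)+e$ is the set of maximal elements of the Ap\'ery set, where $u$ precedes $w$ if $w-u\in H$. By the preceding observation, this reads
\begin{equation}\label{apery}
\PF(H)+e=\{w\in W\mid w+w'\notin W\text{ for all }w'\in W\}.
\end{equation}

\begin{theorem}[{\cite[Theorem 6.4]{HKS}}]
Assume that $k[[H]]$ has type three and does not have minimal multiplicity. Then it is far-flung Gorenstein if and only if, for some $m\ge1$, the semigroup $H$ is one of
\begin{align*}
&\langle5,\,5m+4,\,10m+6,\,10m+7\rangle, &&\langle5,\,5m+1,\,10m+3,\,10m+4\rangle,\\
&\langle5,\,5m+2,\,10m+1,\,10m+3\rangle, &&\langle5,\,5m+3,\,10m+4,\,10m+7\rangle.
\end{align*}
\end{theorem}

\begin{proof}
Suppose that $k[[H]]$ is far-flung Gorenstein. Put $P=\PF(H)+e$ and $p=F+e$. There are $g,g'\in W$ with $g+g'\in W$. By \eqref{apery}, neither lies in the three-element subset $P$ of $W$, so $e=|W|+1\ge5$. By Theorem \ref{rohr}, $A+A$ contains $0$, $1$ and $3$, which forces $A=\{0,1,c\}$ with $c\in\{2,3\}$. Then $5\notin A+A$, so $e=5$. Thus $W\setminus P$ has a single element, whence $g=g'$ and
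\begin{equation}\label{shape}
W=P\cup\{g\},\qquad 2g\in P=\{p-c,\,p-1,\,p\}.
\end{equation}
As $P$ contains no multiple of $5$, we have $p\not\equiv0,1,c\pmod 5$. This leaves four possibilities for $c$ and the class of $p$. In each of them, $g$ lies in the nonzero class missed by $P$, and then the condition $2g\in P$ determines $P$. The outcome is as follows, with $2g$ underlined.
\[
\begin{array}{c|c|c|c}
c& p\bmod 5& g& P\\ \hline
2&3&5m+4& 10m+6,\ 10m+7,\ \underline{10m+8}\\
2&4&5m+1& \underline{10m+2},\ 10m+3,\ 10m+4\\
3&4&5m+2& 10m+1,\ 10m+3,\ \underline{10m+4}\\
3&2&5m+3& 10m+4,\ \underline{10m+6},\ 10m+7
\end{array}
\]
Here $m\ge1$ because $g>5$. Since $H$ is generated by $5$ and $W\setminus\{2g\}$, we obtain the four families.

Conversely, take any row of the table with $m\ge1$, and define $W$ and $p$ by \eqref{shape}. Then $W$ has one element in each nonzero class modulo $5$, all its elements exceed $5$, and the largest is $p$. So the set $H'=(W\cup\{0\})+5\NN$ contains every integer greater than $p$. A sum of two elements of $W$ is either $g+g\in W$, or has a summand in $P$ and then exceeds $(p-3)+5>p$. It follows that $H'$ is a semigroup with Ap\'ery set $W\cup\{0\}$, that it is the listed semigroup $H$, and that $g+g$ is the only sum of two elements of $W$ lying in $W$. By \eqref{apery}, $\PF(H)+5=P$, so $A=\{0,1,c\}$. Thus $A+A\supseteq\{0,\dots,4\}$, and Proposition \ref{conv} applies.
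\end{proof}

\end{document}
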